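\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\nil{\mathfrak{N}}
\def\alg{\mathcal{A}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\L{\mathcal{L}}
\def\H{\mathcal{H}}
\def\I{\mathcal{I}}
\def\zed{\mathcal{Z}}
\def\del{\partial}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\op{\mathrm{op}}
\def\cpaa{CP\{AA\}^-}
\def\cpad{CP\{AD\}^-}
\def\cpda{CP\{DA\}^-}
\def\cpdd{CP\{DD\}^-}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{m}

\begin{document}

\title{On slicing surfaces and planar grids in cornered Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

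\begin{abstract}
Douglas and Manolescu expressed the bordered Floer algebra of a surface cut along a circle as a tensor product over the nilCoxeter 2-algebra. They also recovered the Floer complex of a planar grid diagram from four 2-modules attached to its quadrants. We give a short, self-contained proof of both results, including the existence of the 2-modules. All the structure comes from the composition of bijections between ordered sets and from a partial trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invariant that belongs to an extended field theory can be computed by cutting a manifold into pieces, and then cutting the pieces again. For Heegaard Floer homology, the first cut is provided by the bordered theory of Lipshitz, Ozsv\'ath and Thurston \cite{LOT}. There a closed surface is described by a pointed matched circle $\zed$, and is assigned a differential algebra $\alg(\zed)$. The study of the second cut was begun by Douglas and Manolescu \cite{DM}. They assigned to a circle the nilCoxeter sequential 2-algebra $\nil$. To a surface bounded by that circle, described by a matched interval, they assigned algebra-modules $\T$ and $\B$ over $\nil$. Their first main result is a gluing formula for surfaces.

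\begin{theorem}[Douglas--Manolescu]\label{thm:one}
If the pointed matched circle $\zed$ is the union of matched intervals $\zed_1$ and $\zed_2$, then
$$\alg(\zed)\cong\T(\zed_1)\odot_\nil\B(\zed_2)$$
as differential graded algebras. The gradings are the noncommutative ones of Proposition~\ref{prop:gr}.
\end{theorem}

Their second main result models a 3-manifold cut into four pieces. Let $\H$ be a planar grid diagram with $N$ horizontal and $N$ vertical lines. A vertical line $\ell$, placed after the first $k$ columns, divides it into halves $\H^A$ and $\H^D$. By \cite[Theorem 2]{LOTplanar}, the planar Floer complex $CP^-(\H)$ is the tensor product of modules $CPA^-(\H^A)$ and $CPD^-(\H^D)$ over the strands algebra $\alg(N)$. Now add a horizontal line $\ell'$ above the first $k'$ rows. Its two halves carry algebra-modules $\R(k)$ and $\L(N-k)$. The lower left, upper left, lower right and upper right quadrants carry objects $\cpaa$, $\cpad$, $\cpda$ and $\cpdd$, defined by counting rectangles and pieces of rectangles.

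\begin{theorem}[Douglas--Manolescu]\label{thm:two}
These four objects are differential bigraded 2-modules. As differential bigraded modules over $\alg(N)\cong\T(k')\odot_\nil\B(N-k')$, they satisfy
$$CPA^-(\H^A)\cong\cpaa\odot_{\R(k)}\cpad,\qquad CPD^-(\H^D)\cong\cpda\odot_{\L(N-k)}\cpdd.$$
\end{theorem}

Most of the work in \cite{DM} goes into the first sentence of Theorem~\ref{thm:two}. For $\cpaa$, the identity $\del^2=0$, the relations of two algebra-modules, two Leibniz rules and local commutativity are checked by listing configurations of overlapping regions \cite[Lemmas 7.3--7.6]{DM}. The corresponding checks for the other quadrants are largely left to the reader.

Our purpose is to remove these case analyses. We first erase the markings of the grid. Then $\cpaa$ is a space of bijections, on which the algebra-modules act by composition and by a partial trace. We realize $\cpad$ as a space of operators, so that its axioms hold automatically and the first pairing is evaluation. The 2-module $\cpda$ is a reflection of $\cpad$. For $\cpdd$, we prove the pairing formula first and deduce $\del^2=0$ from it. Finally, a single rescaling of bases restores the markings everywhere. No presentation by generators and relations is used, and the only cancellation argument is the short Lemma~\ref{lem:dg}.

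Several ingredients are known. The objects themselves, the bijection of bases behind Theorem~\ref{thm:one}, and the cutting of rectangles along an interface come from \cite{DM,LOTplanar}. For Theorem~\ref{thm:one}, what we add is a one-line formula for the isomorphism, which makes its compatibility with products and differentials formal. The dictionary between strands and grids appears in Auroux's work \cite{Auroux} and in \cite[Section 2.3]{DM}, and is used systematically by Petkova and V\'ertesi \cite{PV}. The differential nilCoxeter algebras with their side-by-side product are discussed by Khovanov \cite{Kh2}, and our partial trace is the relative form of the Frobenius trace in \cite{Kh1}. The rescaling rests on the usual formula for the Alexander grading of a grid \cite{MOST}.

Later work has gone in other directions. Douglas, Lipshitz and Manolescu \cite{DLM} use Theorem~\ref{thm:one} in their pairing theorems for cornered 3-manifolds, which hold up to quasi-isomorphism. Manion and Rouquier \cite{MR} generalize Theorem~\ref{thm:one} by means of a tensor product of 2-representations, and also treat the adjunctions that underlie the partial trace. We know of no proof of Theorem~\ref{thm:two} other than the original one.

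References to \cite{DM} are to the arXiv text, in which two statements about gradings need amendment. Grading refinement data must be allowed to take values in slightly larger groups, and one sign in the Maslov grading of $\L$ must be reversed. Remarks~\ref{rem:refine} and~\ref{rem:sign} show that these changes are necessary.

\medskip\noindent\textbf{Outline of the paper.} Section~\ref{sec:nil} sets up bijections and the partial trace. Theorem~\ref{thm:one} is proved in Section~\ref{sec:alg}. Section~\ref{sec:grid} recalls the planar bordered modules. Sections~\ref{sec:A} and~\ref{sec:D} prove the two halves of Theorem~\ref{thm:two} without markings, and Section~\ref{sec:mark} puts the markings back.

\section{The nilCoxeter category}\label{sec:nil}

\subsection{Strands and grids}

We work over a field $\mathbf k$ of characteristic two. Ordered sets are finite and totally ordered. We write $[m]=\{1<\dots<m\}$, and $X\oplus Y$ for $X$ followed by $Y$, so that $[m]\oplus[n]=[m+n]$.

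Let $\nil(X,Y)$ be the vector space with basis the bijections $X\to Y$, graded by the number $\inv$ of inversions. Products are written from left to right:
$$fg=\begin{cases}g\circ f&\text{if }\inv(g\circ f)=\inv f+\inv g,\\0&\text{otherwise.}\end{cases}$$
In terms of strands, $fg$ vanishes when some pair crosses twice. The product is associative because $\inv$ is subadditive. We also declare it to be zero when the target of $f$ is not the source of $g$.

The \emph{grid} of $f$ has columns $X$, ordered from left to right, rows $Y$, ordered \emph{from top to bottom}, and a point at each $(x,f(x))$. An inversion is a pair of points at the southwest and northeast corners of a rectangle. Smoothing the crossing replaces them by the other two corners, and lowers $\inv$ by one plus twice the number of points inside. Let $\del f$ be the sum of the smoothings along \emph{empty} rectangles, those with no point inside.

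\begin{lemma}\label{lem:dg}
We have $\del(fg)=(\del f)g+f(\del g)$ and $\del^2=0$.
\end{lemma}

\begin{proof}
We first show that $\del(f\sigma)=(\del f)\sigma+f$ for an adjacent transposition $\sigma$. If $f\sigma\ne0$, its inversions are those of $f$ and one more, whose smoothing is $f$. If $f'$ is the smoothing of an inversion of $f$, then $\inv f'<\inv f$. Thus $\inv(\sigma\circ f')=\inv f$ exactly when $f'$ is a term of $\del f$ and $f'\sigma\ne0$, which proves the formula. If $f\sigma=0$, then $f=h\sigma$ for some $h$, and $(\del f)\sigma=((\del h)\sigma+h)\sigma=f$.

Adjacent transpositions and order-preserving bijections generate all bijections, so the Leibniz rule follows by induction. In characteristic two, $\del^2$ is then a derivation, and it vanishes on these generators.
\end{proof}

We write $f\oplus g$ for the block sum, $\bar f$ for the inverse of $f\colon X\to Y$, and $f^\dagger$ for the inverse regarded as a bijection $Y^\op\to X^\op$. All three operations are chain maps, and the last two reverse products. On grids, $\dagger$ is the reflection in the southwest--northeast diagonal. We will constantly use the interchange law
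\begin{equation}\label{eq:inter}
(f\oplus g)(f'\oplus g')=ff'\oplus gg'.
\end{equation}

\begin{lemma}\label{lem:slide}
Suppose that $g$ moves one row upward and keeps the others in order. Then $fg$ is obtained from $f$ by sliding the point in that row up, provided that no point lies in the half-strip to the right of its path. Otherwise $fg=0$. In the same way, moving a column rightward by precomposition slides a point to the right, provided that the half-strip above its path is empty.
\end{lemma}

\begin{proof}
The points in the half-strip are the strands that cross the moving strand in both factors.
\end{proof}

\subsection{The partial trace}

Define
$$\tr_r\colon\nil(X\oplus[r]^\op,[r]\oplus Y)\longrightarrow\nil(X,Y)$$
by $\tr_r f=f|_X$ if $f(i)=i$ for all $i\in[r]$, and $\tr_r f=0$ otherwise. Thus $\tr_1$ deletes the point at the northeast corner of the grid, or gives zero if there is none, and $\tr_{r+s}=\tr_s\circ\tr_r$.

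\begin{lemma}\label{lem:trace}
The map $\tr_r$ is a chain map that lowers degrees by $d=\binom{|X|+r}2-\binom{|X|}2$. It satisfies
\begin{align}
\tr_r\bigl((g\oplus1)f(1\oplus h)\bigr)&=g\,(\tr_r f)\,h,\label{eq:trlin}\\
\tr_r\bigl((1\oplus v)f\bigr)&=\tr_r\bigl(f(v\oplus1)\bigr)\quad\text{for every permutation $v$ of $[r]$.}\label{eq:trcyc}
\end{align}
\end{lemma}

\begin{proof}
A term of $\del f$ occupies the northeast corner exactly when $f$ does and the rectangle does not use that point. Hence $\tr_1$ is a chain map, and so is $\tr_r$. If $f$ fixes $[r]$ pointwise, those $r$ strands cross each other and all the remaining strands. This gives the degree, and with it \eqref{eq:trlin}. Each side of \eqref{eq:trcyc} equals $f|_X$ if $f|_{[r]}=v^{-1}$ and $\inv f+\inv v=\inv(f|_X)+d$, and is zero otherwise.
\end{proof}

\subsection{Algebra-modules and 2-modules}

The nilCoxeter 2-algebra $\nil$ consists of the differential algebras $\nil_m=\nil([m],[m])$, with vertical product $a\cdot b=ab$ and horizontal product $a*b=a\oplus b$. The other notions of \cite[Section 2]{DM} are families of chain complexes, arranged around it as follows:
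$$\begin{array}{ccc}BR_p&\B_p&BL_p\\ \R_{m,p}&\nil&\L_{m,p}\\ TR_m&\T_m&TL_m.\end{array}$$
In $u*v$, the element $u$ is on the left and the indices add. In $u\cdot v$, the element $u$ is below and the indices on the common edge must agree; for $\R_{m,p}$ and $\L_{m,p}$, the bottom index is $m$ and the top index is $p$.

The top and bottom \emph{algebra-modules} $\T,\B$ are algebras under $*$ and $\nil$-modules under $\cdot$. The right and left ones $\R,\L$ are algebras under $\cdot$ and $\nil$-modules under $*$. A \emph{2-module} is a corner entry, and is a module over both its neighbors. All products must be associative and unital, and must satisfy the Leibniz rule and \emph{local commutativity}: 
$$(u*v)\cdot(u'*v')=(u\cdot u')*(v\cdot v')$$
whenever the right side is defined.

For each column of the array, the vertical tensor product is the direct sum over $m$ of the tensor products of the two outer entries, modulo $(u\cdot a)\odot u'=u\odot(a\cdot u')$ for $a$ in the middle entry. The rule
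$$(u\odot u')*(v\odot v')=(u*v)\odot(u'*v')$$
makes $\T\odot_\nil\B$ an algebra, and the other two tensor products modules over it. Our outer entries vanish for large $m$, so the direct products used in \cite{DM} give the same result.

\section{Slicing the strands and matching algebras}\label{sec:alg}

\subsection{The top and bottom algebra-modules}

Fix $N$ heights, and order subsets $S,T$ of them from top to bottom. The spaces
$$\alg(N)\subset\bigoplus_{S,T}\nil(S,T),\qquad\T(N)_m\subset\bigoplus_{S,T}\nil(S,[m]\oplus T),\qquad\B(N)_m\subset\bigoplus_{S,T}\nil(S\oplus[m],T)$$
are spanned by the bijections in which no strand goes down. Here $[m]$ lies above all the heights in $\T$, and below them in $\B$. We call these bijections \emph{diagrams}, with \emph{initial set} $S$ and \emph{final set} $T$. In the pictures of \cite{DM}, $[m]$ numbers the loose ends from left to right.

If two strands cross, both end at least as high as either starts, so these spaces are subcomplexes. The product in $\alg(N)$ is composition, and the other products are
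\begin{equation}\label{eq:TB}
t*t'=t(1_m\oplus t'),\qquad t\cdot a=t(a\oplus1),\qquad b*b'=(b\oplus1_n)b',\qquad a\cdot b=(1\oplus a)b,
\end{equation}
where $t,b,a$ have index $m$ and $t',b'$ have index $n$. The algebra-module axioms follow from Lemma~\ref{lem:dg} and \eqref{eq:inter}.

Let $I_S$ be the identity of $S$. The \emph{chord} $\rho_{i,j}$ is the sum of all diagrams whose only moving strand goes from $i$ to $j$. The \emph{half-chords} $\mu_i\in\T_1$ and $\nu_j\in\B_1$ are defined likewise, with a strand leaving from $i$ or arriving at $j$. Every diagram is a $*$-product of these elements. Indeed, move the strands one at a time, in descending order of their ends (in $\alg$ and $\T$) or of their starts (in $\B$). Then no pair crosses twice.

Call a diagram in $\T_m$ or $\B_m$ \emph{sorted} if its $m$ loose strands do not cross one another. By \eqref{eq:TB}, the sorted diagrams form a basis over $\nil_m$.

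For a pointed matched circle or a matched interval, the heights are grouped in pairs. (The condition on surgery along the pairs will play no role.) A diagram is \emph{admissible} if neither its initial nor its final set contains a pair. Two admissible diagrams are \emph{equivalent} if they differ by transferring horizontal strands to their partner heights. The sums over equivalence classes span $\alg(\zed)$, $\T(\zed)$ and $\B(\zed)$.

These spans are closed under the operations. A horizontal strand is never crossed twice, and never lies inside the rectangle of a crossing, so its position does not affect whether a product or a smoothing vanishes. Also, a strand is horizontal in a product or a smoothing only if it was horizontal throughout. Transferring it therefore matches up the terms that contribute to equivalent diagrams.

\subsection{The gluing map}

Divide $N=N_1+N_2$ heights into the lower $N_1$ and the upper $N_2$. For $t\colon S_1\to[m]\oplus T_1$ and $b\colon S_2\oplus[m]\to T_2$, put
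\begin{equation}\label{eq:Phi}
\Phi(t\odot b)=(1\oplus t)(b\oplus1)\in\nil(S_2\oplus S_1,T_2\oplus T_1).
\end{equation}

\begin{theorem}\label{thm:glue}
The map $\Phi$ gives isomorphisms of differential algebras
$$\T(N_1)\odot_\nil\B(N_2)\cong\alg(N),\qquad\T(\zed_1)\odot_\nil\B(\zed_2)\cong\alg(\zed_1\cup\zed_2).$$
\end{theorem}

\begin{proof}
The map is balanced over $\nil_m$ by associativity, and is a chain map by Lemma~\ref{lem:dg}. In
$$\Phi(t\odot b)\,\Phi(t'\odot b')=(1\oplus t)(b\oplus1)(1\oplus t')(b'\oplus1),$$
the middle factors act on different blocks. Interchanging them gives $\Phi((t*t')\odot(b*b'))$.

The source has a basis of elements $t\odot b$ with $t$ sorted. For these the product \eqref{eq:Phi} is nonzero, since only two loose strands could cross in both factors. Each diagram of $\alg(N)$ arises exactly once, by numbering the strands that pass the cut in the order of their starting points.

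In the matched case no pair is split by the cut. So a diagram is admissible exactly when its halves are, and its class is the product of their classes. Again $\Phi$ takes a basis to a basis.
\end{proof}

From now on we identify the two sides. In particular, $\mu_i\odot\nu_j=\rho_{i,j}$.

\subsection{Noncommutative gradings}

Place the heights at $1,\dots,N$ and the cut at $w=N_1+\frac12$. Let $\Gamma$ be the free abelian group on the intervals between consecutive points of $\{1,\dots,N,w\}$. For $\alpha\in\Gamma$, let $\delta\alpha$ be its boundary with $w$ discarded. Let $\mult(\alpha,i)$ be the average of its multiplicities on the two sides of $i$, extended linearly in $i$. Pairs in $\frac12\mathbb Z\times\Gamma$ form a group under
$$(j,\alpha)(j',\alpha')=(j+j'+\mult(\alpha',\delta\alpha),\alpha+\alpha'),$$
with central element $\lambda=(1,0)$. For a diagram $f$ with initial set $S$ and final set $T$, let $[f]\in\Gamma$ be the sum of the intervals traversed by its strands, with loose ends placed at $w$. Its degree is
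$$\gr'(f)=(\inv f-\mult([f],S),[f]).$$
This is multiplicative, because $\delta[f]=T-S$. It is unaffected by horizontal strands, and $\del$ multiplies it by $\lambda^{-1}$.

Let $G''_\T$ and $G''_\B$ be generated by $\lambda$ and the degrees of single strands traversing one basic interval, below and above $w$ respectively. They contain the degrees of all diagrams in $\T$ and $\B$. Commutators of generators are powers of $\lambda$, and the two subgroups commute. Together they therefore generate a central extension $\widetilde G$ of $\Gamma$ by $\langle\lambda\rangle$, namely their product $G''_\T\times_\lambda G''_\B$ with the two copies of $\lambda$ identified. The grading group $G''(N)$ of $\alg(N)$ is the subgroup where the multiplicities on the two sides of $w$ agree, that is, where the coefficients of $\delta\alpha$ sum to zero.

Let $M$ send each height to its pair. The smaller grading groups $G(\zed_1)$, $G(\zed_2)$ and $G(\zed)$ are the kernels of $M_*\delta$ on $G''_\T$, $G''_\B$ and $\widetilde G$. Thus $G(\zed)=G(\zed_1)\times_\lambda G(\zed_2)$. \emph{Refinement data} assign a group element $\psi(s)$ to each set $s$ of pairs, so that $M_*\delta\psi(s')-M_*\delta\psi(s)=s'-s$. For $\alg(\zed)$ this is required only when $|s|=|s'|$. The refined degree of an admissible diagram is
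$$\gr_\psi(f)=\psi(M(S))\,\gr'(f)\,\psi(M(T))^{-1}\in\ker M_*\delta.$$

\begin{proposition}\label{prop:gr}
The map $\Phi$ preserves $\gr'$. There are refinement data $\psi_1,\psi_2,\psi$, with values in $G''_\T$, $G''_\B$ and $\widetilde G$, for which $\Phi$ also preserves the $G(\zed)$-gradings. For any one chosen $n$, we can arrange that $\psi(s)\in G''(N)$ whenever $|s|=n$.
\end{proposition}

\begin{proof}
Inversions and traversed intervals add in \eqref{eq:Phi}, and each half has multiplicity zero at the heights of the other. Hence $\gr'\Phi(t\odot b)=\gr'(t)\gr'(b)$.

Fix a set $s^0=s_1^0\cup s_2^0$ of $n$ pairs. On either side of the cut, $\delta$ maps onto the free abelian group on the heights. So we can choose $\psi_i(s_i)$ with $M_*\delta\psi_i(s_i)=s_i-s_i^0$. Put $\psi(s_1\cup s_2)=\psi_1(s_1)\psi_2(s_2)$. Since the two subgroups commute, $\gr_\psi\Phi(t\odot b)=\gr_{\psi_1}(t)\gr_{\psi_2}(b)$. The coefficients of $\delta\psi(s)$ sum to $|s|-n$, which gives the last claim.
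\end{proof}

This proves Theorem~\ref{thm:one}.

\begin{remark}\label{rem:refine}
In \cite[Theorem 5.1]{DM}, all values of $\psi$ are taken in $G''(N)$. This is impossible when both surfaces have positive genus. Indeed, $c_n=s-M_*\delta\psi(s)$ would depend only on $n=|s|$, and would have coefficient sum $n$. Take a pair $p=\{i<j\}$ in $s$, and the chord from $i$ to $j$ with horizontal strands on the other pairs of $s$. Its refined degree is $\lambda^e(-\frac12,[i,j])$, where
$$e=2\mult([i,j],\delta\psi(s))\equiv1+c_n(p)\pmod2.$$
In a tensor product grading, this degree does not change when $s=\{p\}$ is enlarged by a pair from the other side of the cut. Hence $c_1\equiv c_2\pmod 2$, which contradicts the coefficient sums.
\end{remark}

\section{Planar grids without markings}\label{sec:grid}

Consider the grid with columns and rows $1,\dots,N$, cut by $\ell=\{x=k+\frac34\}$ and $\ell'=\{y=k'+\frac34\}$. Let $c=\ell\cap\ell'$. Until Section~\ref{sec:mark} the grid has no markings, and $\deg$ denotes the Maslov grading. Sets of rows are ordered from top to bottom, and sets of columns from left to right. We write $K$ for the set of columns to the left of $\ell$.

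A \emph{partial generator} $\x$ in a half or a quadrant is a set of lattice points there, with at most one in each row and column. We write $I_\x$ for the idempotent of the rows of that region which $\x$ leaves vacant. Let $\x^+$ consist of $\x$, a point on $\ell$ in each vacant row if the region is to the right of $\ell$, and a point on $\ell'$ in each vacant column if the region is above $\ell'$. Let $\I(E,F)$ be the number of pairs $(e,f)\in E\times F$ with $e$ strictly southwest of $f$.

The differentials of \cite{LOTplanar,DM} are assembled from four sums. The elements $\lambda_{i,j}$ and $\zeta_j$ in them are defined in the next two sections.
\begin{itemize}
\item $\del_\square\x$ is the sum of the smoothings along empty rectangles.
\item $\del_\ell\x=\sum\rho_{i,j}*\y$, where $\y$ is obtained by sliding a point down from row $j$ to a vacant row $i$, and the half-strip between its path and $\ell$ is empty.
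\item $\del_{\ell'}\x=\sum\lambda_{i,j}\cdot\y$, where $\y$ is obtained by sliding a point left from column $j$ to a vacant column $i$, and the half-strip between its path and $\ell'$ is empty.
\item $\del_c\x=\sum\zeta_j\cdot(\nu_i*\y)$, where $\y$ is obtained by deleting a point $(j,i)$ whose quarter-strip is empty. The \emph{quarter-strip} of a point is the rectangle spanned by it and $c$.
\end{itemize}

The bordered modules are
$$CPA^-=\bigoplus_T\nil(K,T),\qquad CPD^-=\bigoplus_\x\alg(N)I_\x.$$
In the first, $T$ runs over sets of rows and $\alg(N)$ acts by composition. By Lemma~\ref{lem:slide}, this is the half-strip action of \cite{LOTplanar}. In the second, $\x$ occupies all the columns to the right of $\ell$, and we write $a*\x$ for $a$ in the summand indexed by $\x$. We put $\deg\x=\I(\x^+,\x)$ and $\del\x=\del_\square\x+\del_\ell\x$, and extend $\del$ by the Leibniz rule.

\begin{lemma}\label{lem:cpd}
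On $CPD^-$, the map $\del$ has degree $-1$ and square zero.
\end{lemma}

\begin{proof}
Draw the grid of $a$ to the left of $\ell$, in the rows that $\x$ leaves vacant. The result is a bijection $a\cup\x$, and the map $a*\x\mapsto a\cup\x$ is injective and preserves degrees. A rectangle of $a\cup\x$ either lies on one side of $\ell$, or is cut by $\ell$ into two half-strips. By Lemma~\ref{lem:slide}, the empty rectangles of the second kind give $a*\del_\ell\x$. So the map commutes with $\del$, and Lemma~\ref{lem:dg} applies.
\end{proof}

\section{Recovering $CPA^-$ from its quadrants}\label{sec:A}

\subsection{The right algebra-module}

Form $\T(k)$ using the column numbers $1,\dots,k$ as heights. Let $\R(k)_{r+p,p}$ be the quotient of the complex $\nil_{r+p}\otimes\T(k)_r$, with classes written $[a,t]$, by the relation
\begin{equation}\label{eq:Rrel}
[a,t\cdot v]=[a(\bar v\oplus1),t]\qquad(v\in\nil_r).
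\end{equation}
The other pieces of $\R(k)$ are zero. The products are
\begin{equation}\label{eq:Rprod}
[a,t]\cdot[a',t']=[a(1_r\oplus a'),t*t'],\qquad[a,t]*a'=[a\oplus a',t].
\end{equation}
By \eqref{eq:inter}, they respect \eqref{eq:Rrel} and make $\R(k)$ a right algebra-module. If $t$ has initial set $C$ and final set $C'$, put
$$\deg[a,t]=\inv a+\inv t-\tbinom{|C|}2+\tbinom{|C'|}2.$$
We abbreviate $[a,1]$ to $a$ and $[1,t]$ to $\hat t$. Thus $\R(k)$ is generated by $\nil$, the idempotents $\hat I_C$, the chords $\lambda_{i,j}=\hat\rho_{i,j}$ and the \emph{caps} $\xi_j=\hat\mu_j$. Note that $t\mapsto\hat t$ identifies $\T(k)_r$ with $\R(k)_{r,0}$.

This is the algebra-module defined by pictures in \cite[Section 7.1]{DM}. To draw $[a,t]$, reflect $t$ in the diagonal, bend its loose ends down into nested caps, and attach them to the first $r$ top ends of $a$. The right $\nil_r$-module $\nil_{r+p}$ is free on those $a$ whose strands ending in $[r]$ do not cross. The corresponding $[a,t]$ therefore form a basis, and they give each of the pictures once, without double crossings. Relation \eqref{eq:Rrel} slides crossings around the caps, and \eqref{eq:Rprod} slides $a'$ down past $t$. Neither changes how often two strands cross. So products are given by concatenation and $\del$ by smoothing, with double crossings equal to zero, as in \cite{DM}.

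\subsection{The 2-module $\cpaa$}\label{sec:AA}

For any ordered set $S$, let
$$P_m(S)=\bigoplus_{C\subseteq K}\nil(C,[m]\oplus S),\qquad\text{so that}\quad P_{m+n}(S)=P_m([n]\oplus S).$$
We think of $[m]$ as \emph{virtual rows} lying above $S$. Let $\cpaa_m$ be the sum of the $P_m(S)$ over all sets $S$ of rows below $\ell'$. For $t'\in\T(k')$ and $[a,t]\in\R(k)_{m,m-r}$, define
\begin{equation}\label{eq:AA}
z*t'=z(1_m\oplus t'),\qquad z\cdot[a,t]=\tr_r\bigl(t^\dagger\,z\,(a\oplus1)\bigr).
\end{equation}
Here $t^\dagger$ is a bijection $C'\oplus[r]^\op\to C$. The second formula makes sense for every $S$.

\begin{proposition}\label{prop:AA}
Each $P(S)$ is a differential graded $\R(k)$-module, and $\cpaa$ is a differential graded top-right 2-module.
\end{proposition}

\begin{proof}
The Leibniz rules and the degrees come from Lemmas~\ref{lem:dg} and~\ref{lem:trace}. Since $(t\cdot v)^\dagger=(1\oplus\bar v)t^\dagger$, compatibility with \eqref{eq:Rrel} is \eqref{eq:trcyc}. Since $(t_1*t_2)^\dagger=(t_2^\dagger\oplus1)t_1^\dagger$, associativity of the vertical action follows from \eqref{eq:trlin} and $\tr_s\circ\tr_r=\tr_{r+s}$. The horizontal action is associative because composition is.

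Finally, let $\phi\in\R(k)_{m,p}$. By \eqref{eq:trlin}, its action commutes with composition on the last block $S$. Therefore
$$(z*t')\cdot(\phi*a)=(z\cdot\phi)(1_p\oplus t')(1_p\oplus a\oplus1)=(z\cdot\phi)*(t'\cdot a),$$
which is local commutativity.
\end{proof}

In \cite[Section 7.2]{DM}, the bijection $z$ is recorded as a triple $(\x,M,\sigma)$. Here $\x$ is its part in the real rows, $M$ is the set of columns of its virtual points (drawn as arrows on $\ell'$), and $\sigma$ is the restriction $M\to[m]$. Then $\inv z=\I(\x,\x\cup M)+\inv\sigma$. Reading our operations off the grid, with the help of Lemma~\ref{lem:slide}, gives the rules stated there:
\begin{itemize}
\item Rectangles spanned by two, zero and one virtual points give the terms $\del_1$, $\del_2$ and $\del_3$. In the last case the real part of the rectangle is a half-strip. Its virtual part is empty exactly when dragging the arrow across it creates no double crossing in $\sigma$.
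\item Idempotents test the occupied rows and columns, and $\nil_m$ multiplies $\sigma$ on the right.
\item The chord $\rho_{i,j}$ slides a point up along an empty half-strip. The half-chord $\mu_i$ slides the point in row $i$ into a new lowest virtual row, if its quarter-strip is empty.
\item The chord $\lambda_{i,j}$ slides the point in column $i$, real or virtual, to column $j$, if no point of either kind lies above its path.
\item The cap $\xi_j$ deletes the point in column $j$ if it lies in the top virtual row, and otherwise gives zero.
\end{itemize}

\subsection{The 2-module $\cpad$}

For a partial generator $\x$ of the upper left quadrant, let $J_\x$ be the idempotent of its vacant columns. Following \cite[Section 7.3]{DM}, let
$$\cpad_p=\bigoplus_\x\R(k)_{p,0}J_\x,$$
with elements written $\phi\cdot\x$, and with $\deg\x=\I(\x^+,\x)$. The idempotents and chords of $\B(N-k')$ are to act on $\x$ as they do in $CPA^-$, and
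\begin{equation}\label{eq:AD}
\del\x=\del_\square\x+\del_{\ell'}\x,\qquad\x*\nu_i=\sum_j\xi_j\cdot\bigl(\x\cup\{(j,i)\}\bigr).
\end{equation}
The sum is over points $(j,i)$ whose row and column are vacant and whose quarter-strip is empty. The axioms allow at most one extension of these rules.

\begin{proposition}\label{prop:AD}
These rules extend to a differential graded bottom-right 2-module.
\end{proposition}

\begin{proof}
We embed $\cpad$ in a 2-module of operators. For a set $R$ of rows above $\ell'$, consider families $y$ of linear maps
$$P_p(S)\longrightarrow\nil(K,R\oplus S),\qquad z\longmapsto\langle z,y\rangle,$$
one for each ordered set $S$. We require them to be \emph{natural}, meaning that $\langle z(1\oplus g),y\rangle=\langle z,y\rangle(1\oplus g)$ for all $g\in\nil(S,S')$. Let $H_p$ be the direct sum over $R$ of the spaces of such families, graded by the degrees of the maps. Define
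\begin{equation}\label{eq:H}
\langle z,\del y\rangle=\del\langle z,y\rangle+\langle\del z,y\rangle,\qquad
\langle z,\phi\cdot y\rangle=\langle z\cdot\phi,y\rangle,\qquad
\langle z,y*b\rangle=\langle z,y\rangle(b\oplus1_S).
\end{equation}
In the last formula $b\in\B_n$, and $z\in P_{p+n}(S)$ is regarded as an element of $P_p([n]\oplus S)$. Associativity, the Leibniz rules and $\del^2=0$ are inherited from $P$ and $\nil$. Local commutativity is naturality:
$$\langle z,(\phi*a)\cdot(y*b)\rangle=\langle z\cdot\phi,y\rangle(1_R\oplus a\oplus1_S)(b\oplus1_S)=\langle z,(\phi\cdot y)*(a\cdot b)\rangle.$$
So $H$ is a bottom-right 2-module.

A partial generator $\x$ defines an element of $H_0$: put $\langle z,\x\rangle=z\cup\x$ if the two occupy complementary columns, and zero otherwise. This is natural, because $\inv(z\cup\x)-\inv z=\I(\x^+,\x)$ does not depend on $z$.

These elements obey the stated rules. For idempotents and chords this is immediate. The operator $\del\x$ counts the empty rectangles of $z\cup\x$ with northeast corner in $\x$. Those with southwest corner in $\x$ give $\del_\square\x$. The others are cut by $\ell'$ into two half-strips, and give $\del_{\ell'}\x$ by the rule for $z\cdot\lambda_{i,j}$. Next, let $z\in P_1(S)$ have its virtual point in column $j$. By Lemma~\ref{lem:slide}, $\nu_i$ slides this point to $(j,i)$ if the quarter-strip is empty. The result is $\langle z\cdot\xi_j,\x\cup\{(j,i)\}\rangle$, and all other caps annihilate $z$. This proves \eqref{eq:AD}.

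It follows that the $\R(k)$-span of the elements $\x$ is a sub-2-module of $H$. It remains to show that $\cpad$ maps injectively onto it. Suppose that $\sum_\x\hat t_\x\cdot\x=0$ in $H_p$. Since $z'\cup\x$ determines both $z'$ and $\x$, we have $z\cdot\hat t_\x=0$ for all $z$ and $\x$. If a diagram $t$ occurs in $t_\x$, choose $z$ so that the bijection $z\circ t^\dagger$ reverses order. Every pair of strands then crosses exactly once, so $t^\dagger z\neq0$, and $z\cdot\hat t$ is the order-reversing bijection. No other diagram $t$ produces that bijection from this $z$. Hence $z\cdot\hat t_\x\ne0$, a contradiction.
\end{proof}

The same description gives a fact needed in Section~\ref{sec:D}.

\begin{lemma}\label{lem:faith}
If $k\ge N-k'$ and $0\ne b\in\B(N-k')_n$, then $\x*b\ne0$ for some $\x$.
\end{lemma}

\begin{proof}
Choose $R$ with $I_R*b\ne0$. Then $|R|+n\le k$, so there is an order-preserving bijection $K\to R\oplus[n]\oplus S$ for some $S$. Write it as $z\cup\x$, where $\x$ is the part in the rows $R$. Then $\langle z,\x*b\rangle=(z\cup\x)(b\oplus1)\ne0$.
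\end{proof}

\subsection{The pairing for $CPA^-$}

\begin{theorem}\label{thm:A}
The map $z\odot y\mapsto\langle z,y\rangle$ is an isomorphism $\cpaa\odot_{\R(k)}\cpad\to CPA^-$ of differential graded $\alg(N)$-modules.
\end{theorem}

\begin{proof}
By \eqref{eq:H} it is a well-defined chain map of degree zero. Its source is $\bigoplus_\x\cpaa_0J_\x$, and it takes the basis $z\odot\x$ to the basis $z\cup\x$. By naturality and \eqref{eq:Phi},
$$\langle z*t,y*b\rangle=\langle z,y\rangle(1\oplus t)(b\oplus1)=\langle z,y\rangle\,\Phi(t\odot b),$$
so it is $\alg(N)$-linear.
\end{proof}

\section{Recovering $CPD^-$ from its quadrants}\label{sec:D}

\subsection{The left algebra-module}

Form $\B(N-k)$ using the column numbers $k+1,\dots,N$ as heights. Let $\L_{m,m+r}=\L(N-k)_{m,m+r}$ be the quotient of $\B(N-k)_r\otimes\nil_{m+r}$ by $[v\cdot b,a]=[b,(1\oplus\bar v)a]$, and let the other pieces be zero. The products are
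$$[b,a]\cdot[b',a']=[b*b',(a\oplus1)a'],\qquad a'*[b,a]=[b,a'\oplus a].$$
The chords are $\lambda_{i,j}=[\rho_{i,j},1]$ and the \emph{cups} are $\zeta_j=[\nu_j,1]$. This is the construction of $\R$ turned through a half-turn. It is therefore a left algebra-module, and agrees with the one pictured in \cite[Section 8.1]{DM}. If the final set of $b\in\B_r$ has $n$ elements, put
\begin{equation}\label{eq:Ldeg}
\deg[b,a]=\inv b+\inv a+r(k'-n)+\tbinom r2.
\end{equation}
The last two terms equal $\binom{k'-n+r}2-\binom{k'-n}2$, so this degree is additive.

\subsection{The 2-module $\cpda$}

Reflect the whole grid in its diagonal. The lower right quadrant becomes an upper left one, with algebra-modules $\R(k')$ and $\B(N-k)$. Let $\cpda$ be the family of complexes $\cpad$ of that quadrant. For $t\in\T(k')$ and $[b,a]\in\L$, define
$$t*y=\hat t\cdot y,\qquad y\cdot[b,a]=\bar a\cdot(y*b),$$
where the right sides use the reflected structure.

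\begin{proposition}\label{prop:DA}
These formulas make $\cpda$ a differential graded top-left 2-module, with $\deg(t*\x)=\inv t+\I(\x^+,\x)$.
\end{proposition}

\begin{proof}
The first formula is an action by \eqref{eq:Rprod}. Local commutativity in $\cpad$ gives $y*(v\cdot b)=(1\oplus v)\cdot(y*b)$ and $(a\cdot y)*b=(a\oplus1)\cdot(y*b)$. These say that the second formula is well defined and associative. By \eqref{eq:Rrel},
$$(t*y)\cdot(a'*[b,a])=[\bar a'\oplus\bar a,t]\cdot(y*b)=[1\oplus\bar a,t\cdot a']\cdot(y*b)=(t\cdot a')*(y\cdot[b,a]).$$
The Leibniz rules and $\del^2=0$ are inherited.

Let $s$ be the size of the initial set of $t$. The stated degree exceeds the reflected one by $\binom s2-\binom{k'-|\x|}2$. The differential preserves $s$ and $|\x|$. The element $[b,a]$ preserves $s$ and changes $|\x|$ from $n-r$ to $n$, so it acts with degree \eqref{eq:Ldeg}.
\end{proof}

Reflecting back, we obtain the rules of \cite[Section 8.2]{DM}. We have $\cpda_m=\bigoplus_\x\T(k')_mI_\x$, with $\del\x=\del_\square\x+\del_\ell\x$ and $(t*\x)\cdot a=(t\cdot a)*\x$. The idempotents of $\L$ test the occupied columns, and $\lambda_{i,j}$ slides a point right along an empty half-strip. Lastly,
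\begin{equation}\label{eq:DA}
\x\cdot\zeta_j=\sum_i\mu_i*\bigl(\x\cup\{(j,i)\}\bigr),
\end{equation}
with the same conditions on $(j,i)$ as in \eqref{eq:AD}.

\subsection{The 2-module $\cpdd$}

Write $\B=\B(N-k')$, and again let $J_\x$ be the idempotent of the vacant columns. As in \cite[Section 8.3]{DM}, $\cpdd$ is freely generated by the partial generators of the upper right quadrant:
$$\cpdd_p=\bigoplus_{\x,q}\L_{p,q}J_\x\otimes_{\nil_q}\B_qI_\x.$$
Its elements are written $l\cdot(b*\x)$. The algebra-module $\L$ acts on the first factor, and $b'\in\B_n$ acts by
$$b'*(l\cdot(b*\x))=(1_n*l)\cdot((b'*b)*\x).$$
Local commutativity holds because $a*l=(1*l)\cdot(a\oplus1)$, and $a\oplus1$ passes across the tensor sign. Put
$$\del\x=\del_\square\x+\del_\ell\x+\del_{\ell'}\x+\del_c\x,\qquad\deg\x=\I(\x^+,\x)+(|\x|+k+k'-N)\,|\x|.$$
Every term of $\del\x$ is fixed by $I_\x$ and $J_\x$. Hence
$$\del(l\cdot(b*\x))=\del l\cdot(b*\x)+l\cdot(\del b*\x)+l\cdot(b*\del\x)$$
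extends $\del$ to a map satisfying both Leibniz rules. Its square and its degree will be read off from the pairing.

\subsection{The pairing for $CPD^-$}

\begin{theorem}\label{thm:D}
On $\cpdd$, the map $\del$ has degree $-1$ and square zero. There is an isomorphism $\cpda\odot_\L\cpdd\cong CPD^-$ of differential graded $\alg(N)$-modules, taking $\x'\odot\x$ to $\x'\cup\x$.
\end{theorem}

\begin{proof}
By the definitions and Theorem~\ref{thm:glue},
\begin{equation}\label{eq:Dsum}
\cpda\odot_\L\cpdd=\bigoplus_{\x,q}\cpda_qJ_\x\otimes_{\nil_q}\B_qI_\x=\bigoplus_{\x',\x}\alg(N)I_{\x'\cup\x},
\end{equation}
where $\x'$ and $\x$ occupy complementary columns. This is the required isomorphism of modules. It preserves degrees, because
$$\deg(\x'\cup\x)=\deg\x'+\I(\x^+,\x)+(k'-|\x'|)\,|\x|\qquad\text{and}\qquad|\x'|=N-k-|\x|.$$

Next we compare $\del(\x'\odot\x)$ with $\del(\x'\cup\x)$. The terms $\del_\square$ and $\del_\ell$ of the two factors give the rectangles and half-strips that miss $\ell'$. Any other such region is cut by $\ell'$ into two pieces, and is empty exactly when both pieces are. The rectangles of this kind are given by $\x'\odot\del_{\ell'}\x=\sum(\x'\cdot\lambda_{i,j})\odot\y$. The half-strips are given by $\x'\odot\del_c\x$, since by \eqref{eq:DA}
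$$\x'\odot\bigl(\zeta_j\cdot(\nu_i*\y)\bigr)=\sum_{i'}\rho_{i',i}*\bigl((\x'\cup\{(j,i')\})\odot\y\bigr).$$
So \eqref{eq:Dsum} commutes with $\del$.

Let $u\in\cpdd_0$ be either $\del^2\x$, or a homogeneous component of $\del\x$ whose degree is not $\deg\x-1$. By the Leibniz rules, it suffices to prove that $u=0$. By Lemma~\ref{lem:cpd} and Proposition~\ref{prop:DA}, we know that $\x'\odot u=0$ for every $\x'$. Write $u=\sum l_{b,\y}\cdot(b*\y)$, with $b$ running over sorted diagrams. By \eqref{eq:Dsum}, $\x'\cdot l_{b,\y}=0$ for every $\x'$. If $k'\ge N-k$, then Lemma~\ref{lem:faith}, applied to the reflected grid, shows that each $l_{b,\y}\in\L_{0,q}\cong\B(N-k)_q$ vanishes. Thus $u=0$.

In general, add $h$ rows at the bottom of the grid and $h$ columns at the left, with $k'+h\ge N-k$. This changes neither $\cpdd$ nor $\del$, and it raises the degree of $\x$ and of every term of $\del\x$ by $h|\x|$. So the general case follows.
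\end{proof}

\begin{remark}\label{rem:sign}
In \cite[Section 8.4]{DM}, the last two terms of \eqref{eq:Ldeg} are printed with the opposite sign. Take $N=3$, $k=k'=2$ and $\x=\{(3,3)\}$. Then $\deg\x=2$ and $\del\x=\zeta_3\cdot(\nu_3*\emptyset)$, while $\nu_3$ and $\emptyset$ have degree zero. Hence $\deg\zeta_3$ must be $+1$.
\end{remark}

\section{Restoring the markings}\label{sec:mark}

Now let the grid carry markings $X_i$ and $O_i$, and let $\Bbbk=\mathbf k[U_1,\dots,U_{N-1}]$. The objects of \cite{LOTplanar,DM} have the same bases as above, over $\Bbbk$. The algebras and algebra-modules change only by extension of scalars. In the rules for differentials and for the actions of generators, a rectangle, half-strip or quarter-strip $Q$ is discarded if it contains an $X$. Otherwise it is counted with coefficient $U(Q)=\prod_{O_i\in Q}U_i$. Here virtual rows are regarded as lying on $\ell'$.

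\begin{proof}[Proof of Theorem~\ref{thm:two}]
Introduce one more variable $V$. For a point $p$, let $W(p)$ be the product of $U_i$ for each $O_i$, and of $V$ for each $X_i$, lying southwest of $p$. By inclusion and exclusion, the corners of any of our regions $Q$ satisfy
\begin{equation}\label{eq:corner}
\frac{W(\mathrm{SW})\,W(\mathrm{NE})}{W(\mathrm{NW})\,W(\mathrm{SE})}=U(Q)\,V^{\#\{i\,:\,X_i\in Q\}}.
\end{equation}
Let $\alpha_i$ be the value of $W$ where row $i$ meets $\ell$, let $\beta_j$ be its value where column $j$ meets $\ell'$, and let $\gamma=W(c)$.

We give every basis element $u$ a weight $W(u)$. For a diagram, take the product over its strands of the weight of the end divided by the weight of the start. In $\alg,\T,\B$, row $i$ has weight $\alpha_i$ and a loose end has weight $\gamma$. In $\R,\L$, column $j$ has weight $\beta_j$, while loose ends and elements of $\nil$ have weight one. Thus
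$$W(\rho_{i,j})=\frac{\alpha_j}{\alpha_i},\quad W(\mu_i)=\frac\gamma{\alpha_i},\quad W(\nu_i)=\frac{\alpha_i}\gamma,\quad W(\lambda_{i,j})=\frac{\beta_j}{\beta_i},\quad W(\xi_j)=\frac1{\beta_j},\quad W(\zeta_j)=\beta_j.$$
For a basis element of a module or 2-module, multiply the weights of its points, real and virtual, and of its algebra coefficients.

Extend the unmarked objects to Laurent polynomials in $V$ and the $U_i$, and pass to the bases $\tilde u=W(u)u$. In the algebras and algebra-modules, $W$ is multiplicative and is preserved by $\del$ and $\Phi$, so no structure constant changes. In a rule for a module, each term acquires the ratio of the weight of the input to that of the output. This ratio is the left side of \eqref{eq:corner} for the region being counted, or $1$ if there is no region. For rectangles this is immediate. For half-strips, the chord supplies the two corners on the cut. For the quarter-strip of $p=(j,i)$, the ratio is $W(p)\gamma/(\alpha_i\beta_j)$ in $\cpaa$ and $\cpdd$, and its inverse in $\cpad$ and $\cpda$, as required.

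The right side of \eqref{eq:corner} is a polynomial. So the $\Bbbk[V]$-spans of the new bases are closed under all the operations, and inherit all the axioms. The tensor products of these spans have the bases found in Theorems~\ref{thm:A} and~\ref{thm:D}, and both pairings preserve $W$. Hence they restrict to isomorphisms of the spans. Now set $V=0$. By \eqref{eq:corner}, the result is exactly the marked objects, together with the two isomorphisms between them.

Finally, give $U_i$, $V$ and an unmarked basis element $u$ the bidegrees $(-1,-2)$, $(1,0)$ and $(0,\deg u)$. All the operations and both isomorphisms are homogeneous. If $W(u)$ has exponent $e_X$ in $V$ and total exponent $e_O$ in the $U_i$, then $\tilde u$ has bidegree
$$(e_X-e_O,\ \deg u-2e_O).$$
These are the Alexander and Maslov gradings of \cite[Sections 6.2, 7.4 and 8.4]{DM}, with the sign of Remark~\ref{rem:sign}.
\end{proof}

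Combining this with \cite[Theorem 2]{LOTplanar}, recalled in the Introduction, we recover the whole planar Floer complex from the four quadrants:
$$CP^-(\H)\cong\bigl(\cpaa\odot_{\R(k)}\cpad\bigr)\otimes_{\alg(N)}\bigl(\cpda\odot_{\L(N-k)}\cpdd\bigr).$$

\end{document}
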